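# Free Field Representation of Classical Exchange and Current Algebras for All Belavin–Drinfeld r-Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical exchange algebra and the Reshetikhin–Semenov-Tian-Shansky current algebra are represented by $\dim\mathfrak g$ free fields and finitely many zero modes, for every simple Lie algebra $\mathfrak g$ and every nondegenerate rational, trigonometric or elliptic $r$-matrix. The Poisson brackets hold exactly, as distributions.

Free fields are a basic tool in the theory of affine algebras. Wakimoto's formulas [1] were extended to all simple Lie algebras by Feigin and Frenkel [2]. Their Poisson version, including the group valued field of the chiral WZW model, is known explicitly [3]. Lukyanov and Shatashvili [4] carried the $SL(2)$ Poisson formulas over to the standard rational and trigonometric $r$-matrices. They constructed an exchange field $Z(\theta)$ and a current $L(\theta)$ for the algebra of Reshetikhin and Semenov-Tian-Shansky [5], the classical limit of the quantum affine algebra.

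Later work went mainly towards quantization. At arbitrary level, which a classical limit requires, free field representations were found for $U_q(\widehat{sl}_2)$ [6] and $U_q(\widehat{sl}_N)$ [7], and for the corresponding Yangian doubles [8] and face type elliptic algebras [9]. A cluster interpretation is given in [10]. The Poisson structure of the currents for general $\mathfrak g$ is studied in [11]. As far as we know, the published representations of these deformed algebras at arbitrary level are all of type $A$ or its super version, and use the standard $R$-matrix or its dynamical form.

In this letter we remove both restrictions in the classical theory. We treat every simple Lie algebra and every solution in the Belavin–Drinfeld classification [12], including the twisted, nonstandard and elliptic ones. We also correct a defect that principal values cause in the formulas of [4].

Several ingredients are borrowed. The product of $SL(2)$ factors in part 3 is Soibelman's [13]. Riemann problems were used to relate currents to $L$-operators in [14]. Our dressing by a unipotent factor resembles the finite dimensional Poisson maps of [15]. The zero modes generalize the vertex–face transformation [16], and the lattices in part 5 follow the idea of Stolin's orders [17].

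**1.** We first recall the relation proposed in [4],

$$\{Z_1(\theta),Z_2(\theta')\}=r(\theta-\theta')Z_1(\theta)Z_2(\theta'). \tag{1}$$

Subscripts label tensor factors, and the pole of $r$ is taken as a principal value. In the rational case with unit coupling, the function $\psi=Z_{21}/Z_{11}$ is given there by

$$\psi(\theta)=\frac12\,{\rm V.P.}\!\int\frac{S(x)\,dx}{x-\theta},\qquad S=\beta e^{-\sqrt2\phi},\qquad \{S(x),S(x')\}={\rm V.P.}\frac{S(x)S(x')}{x-x'}.$$

Let $\Psi(z)$ be the same integral at nonreal $z$. Symmetrizing the double integral in $x,x'$ gives

$$\{\Psi(z),\Psi(w)\}=-\frac{(\Psi(z)-\Psi(w))^2}{2(z-w)}.$$

The boundary values of $\Psi$ are $\psi\pm\frac{i\pi}2S$. Averaging over them, we find for $\theta\neq\theta'$

$$\{\psi(\theta),\psi(\theta')\}=-\frac{(\psi(\theta)-\psi(\theta'))^2}{2(\theta-\theta')}+\frac{\pi^2}{8}\,\frac{S(\theta)^2+S(\theta')^2}{\theta-\theta'}. \tag{2}$$

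Relation (1) allows only the first term. The functional equations of [4] are true for meromorphic functions, but principal values add Poincaré–Bertrand terms to them.

No other choice of free fields can give (1). Let $R$ be the principal value operator with kernel $-1/2\pi i(\theta-\theta')$. The commutator of two Cauchy integrals is the Cauchy integral of its own jump, so (cf. [18])

$$[Rf,Rg]-R([Rf,g]+[f,Rg])=-\tfrac14[f,g]. \tag{3}$$

The Jacobi identity for (1) would require the left side to vanish. The exchange relation itself must therefore be modified, and a contact term will be enough.

**2.** Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra, with projectors $P_-,P_0,P_+$. Let $G$ be its adjoint group, $N_\pm\subset B_\pm$ the unipotent and Borel subgroups, and $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$. An invariant form identifies $\mathfrak h^*$ with $\mathfrak h$, and $v\otimes v'$ with the operator $v\langle v',\cdot\rangle$. The Casimir tensor is then the identity. Put

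$$t=\tfrac12(P_+-P_-).$$

By [12], a nondegenerate meromorphic solution $r(u)$ of the classical Yang–Baxter equation is skew, $r(-u)^T=-r(u)$. Its poles are simple and form a discrete group, and its residue at zero is scalar. We normalize the residue to $-1/2\pi i$. Up to equivalence and rescaling of $u$ there are three types.

*i. Rational solutions.* The difference $r-r^0$ is a polynomial, where

$$r^0(u)=-\frac1{2\pi i\,u}. \tag{4}$$

*ii. Trigonometric solutions.* There is a Coxeter automorphism $\sigma$ of finite order $m$, possibly outer. It preserves $\mathfrak h$, $\mathfrak n_\pm$ and the heights of roots, and $\mathfrak g^\sigma\subset\mathfrak h$. One has $r(u+2\pi i)=\sigma r(u)$, and $r$ differs by a Laurent polynomial in $e^{u/m}$ from the solution

$$r^0(u)=-\frac1{4\pi i\,m}\sum_{j=0}^{m-1}\coth\frac{u-2\pi ij}{2m}\;\sigma^j . \tag{5}$$

*iii. Elliptic solutions.* Here $\mathfrak g=sl_N$, the poles form $\mathbb Z+\tau\mathbb Z$, and

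$$r(u+1)={\rm Ad}_{\mathsf A}\,r(u),\qquad r(u+\tau)={\rm Ad}_{\mathsf B}\,r(u),\qquad \mathsf{AB}=e^{-2\pi ip/N}\mathsf{BA},$$

with $p$ prime to $N$. In this case $r^0$ will denote Felder's dynamical matrix [19],

$$r^0(u)=-\frac1{2\pi i}\Big(\frac{\vartheta'(u)}{\vartheta(u)}P_0+\sum_\alpha\frac{\vartheta'(0)\,\vartheta(u-\lambda_\alpha)}{\vartheta(u)\,\vartheta(-\lambda_\alpha)}P_\alpha\Big). \tag{6}$$

Here $\vartheta$ is the odd theta function, $P_\alpha$ projects on a root space, $\lambda\in\mathfrak h$, and $\lambda_\alpha=\alpha(\lambda)/2\pi i\notin\mathbb Z+\tau\mathbb Z$.

Our argument covers one more case.

*iv. Dynamical elliptic solutions.* The algebra $\mathfrak g$ is arbitrary and $r=r^0$ is given by (6).

It suffices to treat these normal forms. An equivalence consists of a diagram automorphism and a $G$-valued gauge transformation $\Omega(\theta)$, and the latter acts by $Z\to\Omega Z$, $L\to\Omega(\theta+a)L\,\Omega(\theta)^{-1}$.

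All fields are smooth and complex. In cases i and ii they live on the real line. In cases iii and iv the free fields and $\delta$ have period 1, and integrals are taken over a period.

The level of the current algebra is a complex shift $a$. We assume for now that $r(u+a)$ has no real poles. In the elliptic cases we take $|{\rm Im}\,a|<{\rm Im}\,\tau$. In case iii this loses nothing, since $L\to\mathsf BL$ adds $\tau$ to $a$.

**Theorem.** *Let $r$ be of any of the types i–iv. The $G$-valued fields $Z$ and $L$ defined in (20) and (26) below are each built from $\dim\mathfrak g$ fields with constant brackets and finitely many canonical pairs. With $u=\theta-\theta'$ and principal values at $u=0$, they satisfy, as distributions,*

$$\{Z_1(\theta),Z_2(\theta')\}=r(u)Z_1Z_2-Z_1Z_2\,t\,\delta(u), \tag{7}$$

$$\{L_1(\theta),L_2(\theta')\}=r(u)L_1L_2+L_1L_2\,r(u)-L_1r(u-a)L_2-L_2\,r(u+a)L_1 . \tag{8}$$

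*Both representations are faithful: the values of the field at distinct points obey no polynomial relations other than the equations of $G$.*

Relation (7) agrees with (1) for $\theta\ne\theta'$, and (8) is the algebra of [5] with no extra terms. For the solutions (4) and (5) the canonical pairs are absent.

We shall check brackets on one-forms. Write $\mathrm d$ for the differential on phase space, and a dot for the derivative along the Hamiltonian vector of a given one-form. Let $R$ be the principal value operator with kernel $r$. Then (7) says that, for every $\mathfrak g$-valued test function $f$, the form $\int\langle f,\mathrm dZ\,Z^{-1}\rangle$ generates

$$\dot Z=(Rf)Z-Z\,(t\,{\rm Ad}_Z^{-1}f). \tag{9}$$

In case iii we shall have $Z(\theta+1)=\mathsf AZ(\theta)$, so there we take $f(\theta+1)={\rm Ad}_{\mathsf A}f(\theta)$.

**3.** We begin with the local part of the construction. Fix a reduced word $i_1\dots i_\nu$ for the longest element $w_0$ of the Weyl group. Take $\nu$ pairs of fields whose only nonzero brackets are

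$$\{\gamma_k(\theta),\beta_l(\theta')\}=\delta_{kl}\,\delta(\theta-\theta').$$

On the line the $\beta_k$ have compact support. Let $\kappa_k$ be half the squared length of the simple root $i_k$, and put

$$\mathsf y_k=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf a\end{pmatrix},\qquad \mathsf a=e^{-\kappa_k\beta_k\gamma_k/2},\quad \mathsf b=\gamma_k,\quad \mathsf c=\frac{e^{-\kappa_k\beta_k\gamma_k}-1}{\gamma_k}. \tag{10}$$

This is an entire function with values in $SL(2)$. Let $\iota_i:SL(2)\to G$ correspond to the $i$-th simple root, and let $\mathsf s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define

$$y=\mathsf w^{-1}\,\iota_{i_1}(\mathsf s\mathsf y_1)\cdots\iota_{i_\nu}(\mathsf s\mathsf y_\nu),\qquad \mathsf w=\iota_{i_1}(\mathsf s)\cdots\iota_{i_\nu}(\mathsf s). \tag{11}$$

We claim that

$$\{y_1(\theta),y_2(\theta')\}=-(t\,y_1y_2+y_1y_2\,t)\,\delta(\theta-\theta'). \tag{12}$$

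Omitting delta functions, (10) gives

$$\{\mathsf a,\mathsf b\}=\tfrac{\kappa_k}2\mathsf{ab},\qquad\{\mathsf a,\mathsf c\}=-\tfrac{\kappa_k}2\mathsf{ac},\qquad\{\mathsf b,\mathsf c\}=-\kappa_k\mathsf a^2 .$$

This is (12) for $\mathsf y_k$, with $t$ replaced by $t_k=\frac{\kappa_k}2(E_+\otimes E_--E_-\otimes E_+)$. Conjugation by $\mathsf s$ reverses the sign of $t_k$. Also $t-t_k$ is invariant under $\iota_{i_k}(SL(2))$. Hence each factor $g=\iota_{i_k}(\mathsf s\mathsf y_k)$ obeys $\{g_1,g_2\}=[t,g_1g_2]$, and so does the product of these independent factors. Conjugation by $\mathsf w$ reverses the sign of $t$, which gives (12).

Both off-diagonal entries of $\mathsf s\mathsf y_k$ are nonzero. Since the word is reduced, $\mathsf wy\in B_+w_0B_+\cap B_-w_0B_-$. Thus $y$ and $y^{-1}$ always lie in $N_-B_+$.

Moving the factors $\mathsf s$ to the left writes $y$ as a product of the $\mathsf y_k$, embedded along the roots $\alpha_k=s_{i_\nu}\cdots s_{i_{k+1}}(\alpha_{i_k})$. Here $\alpha_{i_k}$ is the simple root, and the $\alpha_k$ run once over all positive roots. So $y\in N_+$ wherever all $\beta_k$ vanish. For the same reason the field $\mu=\sum_k\beta_k\gamma_k\,\alpha_k$ generates conjugation:

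$$\{y(\theta),\langle h,\mu(\theta')\rangle\}=[h,y]\,\delta(\theta-\theta'),\qquad h\in\mathfrak h. \tag{13}$$

**4.** The integral for $\psi$ is replaced by a Riemann problem. Let $\Gamma$ be $\mathbb R$ or $\mathbb R\cup(\mathbb R+a)$. For a test function $f$ on $\Gamma$ consider the Cauchy integral

$$X(z)=\int_\Gamma r^0(z-x)f(x)\,dx .$$

It is holomorphic off $\Gamma$ and its translates by periods. Its boundary values from above and below are the smooth functions $X^\pm=(R^0\pm\frac12)f$, where $R^0$ is the principal value operator with kernel $r^0$. According to the case, it satisfies

$$\begin{aligned}
&\text{i.}&& X(\infty)=0;\\
&\text{ii.}&& X(z+2\pi i)=\sigma X(z),\quad X\text{ is bounded},\quad X(+\infty)+X(-\infty)=0;\\
&\text{iii, iv.}&& X(z+1)=X(z),\quad X(z+\tau)={\rm Ad}_{e^\lambda}X(z)+c,\quad c\in\mathfrak h .
\end{aligned}\tag{14}$$

In the last line $c=\int_\Gamma P_0f$.

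Conversely, take a piecewise holomorphic function which satisfies (14) and whose jump is a test function. By Liouville's theorem it is the Cauchy integral of its jump, up to a constant in $\mathfrak h$ in the elliptic cases. It follows that the $\mathfrak n_-$-valued Cauchy integrals form a Lie algebra $\mathfrak l$, graded by the height of roots. In case ii its elements vanish at $\pm\infty$, because $\mathfrak g^\sigma\subset\mathfrak h$.

Let $Y$ be a field on $\Gamma$ with Gauss decomposition $Y=Jb$, where $J\in N_-$, $b\in B_+$, and $J=1$ outside a compact set. There is a unique $n=e^\psi$ with $\psi\in\mathfrak l$ such that

$$n^+=n^-J. \tag{15}$$

Indeed, (15) is equivalent to

$$\psi(z)=\int_\Gamma r^0(z-x)\big[\log(e^{\psi^-}J)-\psi^-\big](x)\,dx . \tag{16}$$

By the Campbell–Hausdorff formula, the component of height $-j$ of the bracket involves only the components of $\psi$ of heights $-1,\dots,1-j$. It vanishes where $J=1$. So (16) is a finite recursion, and it expresses $n$ as a finite sum of iterated integrals.

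**5.** The passage from $r^0$ to $r$ needs only finitely many degrees of freedom, which we call zero modes. We construct a $G$-valued function $U(z)$, holomorphic near $\Gamma$ and depending holomorphically on finitely many canonical pairs, such that

$$\{U_1(z),U_2(w)\}=r(z-w)U_1U_2-U_1U_2\,r^0(z-w). \tag{17}$$

In the elliptic cases $\lambda$ must also be a function of the zero modes, with commuting components and

$$\{U(z),\langle h,\lambda\rangle\}=-U(z)h,\qquad h\in\mathfrak h. \tag{18}$$

For the solutions (4) and (5) take $U=1$. In case iv take $U=e^q$, where $q\in\mathfrak h$ has commuting components and $\{q,\langle h,\lambda\rangle\}=-h$. Both sides of (17) then vanish, since $r^0$ has weight zero.

In the remaining cases we exhibit a finite dimensional manifold of functions $U$ on which these formulas define a Poisson structure. The zero modes are then local Darboux coordinates on one of its symplectic leaves. Taking a matrix element in the second factor of (17) gives a variation

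$$\dot U(z)=\big(r(z-w)v\big)U(z)-U(z)\big(r^0(z-w)v'\big), \tag{19}$$

with $v,v'\in\mathfrak g$. The Casimir tensor commutes with $U(w)\otimes U(w)$, so $vU(w)=U(w)v'$ and there is no pole at $z=w$. Since (17) is skew, it defines a bivector on any family of functions to which the variations (19) are tangent.

*Cases i and ii.* Let $\mathcal O$ be $\mathbb C[z]$ or $\mathbb C[e^{\pm z/m}]$. At each point at infinity take the local parameter $\zeta=1/z$ or $\zeta=e^{\mp z/m}$. Let $\Lambda\subset\mathfrak g((\zeta))$ be the $\mathbb C[[\zeta]]$-module generated by all the functions $r(z-w)v$ of $z$. Their pole orders are bounded and $r$ is nondegenerate, so $\Lambda$ is a lattice.

For generic $w_1,w_2$ the Yang–Baxter equation has the form

$$[r(z-w_1)v_1,\,r(z-w_2)v_2]=r(z-w_1)v_3+r(z-w_2)v_4,$$

with $v_3,v_4$ independent of $z$. By continuity in $w_1,w_2$ we get $[\Lambda,\Lambda]\subset\Lambda$. Define $\Lambda^0$ from $r^0$ in the same way.

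Consider the scheme of all $U\in G(\mathcal O)$ with ${\rm Ad}_U\Lambda^0\subset\zeta^{-l}\Lambda$ at each point at infinity. In case ii require also $U(z+2\pi i)=\sigma(U(z))$. These conditions are linear in ${\rm Ad}_U$ and bound its degree, so the scheme is affine of finite type. For large $l$ it contains $U=1$.

The variation (19) is tangent to $G$, has no finite poles, and obeys the same linear conditions. This holds for points with coefficients in any commutative $\mathbb C$-algebra. Hence (17) defines a biderivation of the coordinate ring. Its Jacobi identity follows from the Yang–Baxter equations for $r$ and $r^0$. Derivations preserve the nilradical in characteristic zero, so the smooth locus of the reduced variety is a nonempty Poisson manifold.

*Case iii.* Adding a multiple of $N$, we may assume $p>N$. Consider pairs $(\lambda,U)$, where $U$ is an entire $N\times N$ matrix function with

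$$U(z+1)=\mathsf AU(z),\qquad U(z+\tau)=e^{-2\pi ipz/N}\,\mathsf B\,U(z)\,e^{-\lambda}.$$

Each column is a section of a bundle of rank $N$ and degree $p$. The endomorphisms of this bundle are constant matrices commuting with $\mathsf A$ and $\mathsf B$, hence scalars, so it is indecomposable. By Atiyah [20], the space of sections of an indecomposable bundle of positive degree on an elliptic curve has dimension equal to the degree. The pairs therefore form a vector bundle over the domain of $\lambda$.

The sections vanishing at a given point have dimension $p-N$, so the sections span every fibre. Thus the open set where $\det U\not\equiv0$ is nonempty. A translation of $z$ only rescales $\mathsf B$, so we can also arrange that $\det U\neq0$ on $\Gamma$.

By (14), the variation (19) is tangent to this manifold when $\dot\lambda=P_0v'$. This is exactly the value prescribed by (18). The variation $\dot U=-Uh$, $\dot\lambda=0$ is tangent too, so (17) and (18) define a bivector. The Jacobi identities containing $\lambda$ hold because $r^0$ has weight zero.

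By the Yang–Baxter equation for $r$, the Jacobiator of $U_1(z_1),U_2(z_2),U_3(z_3)$ equals $U_1U_2U_3\Phi$. Here $\Phi\in\mathfrak g^{\otimes3}$ is a sum of commutators of two matrices $r^0$ and of $\lambda$-derivatives of $r^0$. We show that $\Phi=0$, which is Felder's equation.

The Jacobiator is a holomorphic trivector annihilated by $\mathrm d\lambda$. Hence $\Phi$ has no poles on the divisors $z_i-z_j\in\mathbb Z+\tau\mathbb Z$, and so is entire. For the same reason it has multipliers $1$ and ${\rm Ad}_{e^\lambda}$ in each variable. This forces $\Phi\in\mathfrak h^{\otimes3}$. The component of $\Phi$ in $\mathfrak h^{\otimes3}$ vanishes, because $r^0$ has weight zero and its Cartan part is independent of $\lambda$. Finally we project $U$ to $G=PGL(N)$.

For Baxter's matrix, $N=2$, one can use $p=1$. Each column is then unique up to a factor, and we obtain

$$U(z)=\begin{pmatrix}\vartheta_3(z'+s|2\tau)&\vartheta_3(z'-s|2\tau)\\ \vartheta_2(z'+s|2\tau)&\vartheta_2(z'-s|2\tau)\end{pmatrix}e^{q},\qquad\lambda=\pi i\,{\rm diag}(s,-s).$$

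Here $z'=z-z_0$ with generic $z_0$, and $(q,\lambda)$ is the only canonical pair.

**6.** Let $\rho=P_0r^0$ be the Cartan part of $r^0$. We use the same letter for its principal value operator. Take $\Gamma=\mathbb R$ and an $\mathfrak h$-valued boson with $\{\phi_1(\theta),\phi_2(\theta')\}={\rm V.P.}\,\rho(\theta-\theta')$. The boson, the $\beta\gamma$ fields and the zero modes commute with one another. Define

$$Y=e^\phi y,\qquad Z(\theta)=U(\theta)\,n^-(\theta)\,Y(\theta), \tag{20}$$

where $n$ solves (15).

For the trigonometric solution of $sl_2$, in the notation of [4], this reads

$$Z=\begin{pmatrix}1&0\\ \psi^+&1\end{pmatrix}\begin{pmatrix}e^{\phi/\sqrt2-\beta\gamma/2}&\gamma e^{\phi/\sqrt2}\\0&e^{-\phi/\sqrt2+\beta\gamma/2}\end{pmatrix},$$

$$\psi^+(\theta)=\frac1{2\pi i}\int\frac{\sinh(\beta\gamma/2)}{\gamma}\,e^{-\sqrt2\phi}\,\frac{dx}{\sinh\frac12(\theta-x+i0)} .$$

So the principal value in $\psi$ becomes a boundary value, and the local expressions acquire corrections in $\beta\gamma$.

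Both (7) and (8) follow from one computation, valid on either contour. Put $M=Un$ and $D=\rho-t$, so that

$$D+\tfrac12=\rho+\tfrac12P_0+P_-,\qquad D-\tfrac12=\rho-\tfrac12P_0-P_+ . \tag{21}$$

**Lemma.** *Let $Y$ be as in part 4, and let $f$ be a test function on $\Gamma$. There are a covector $\eta$ on the space of zero modes and a function $K$ with values in ${\rm Ad}_Y\mathfrak n_+$ such that, with $F={\rm Ad}_{M^-}^{-1}f+K$, the following hold.*

*(a) $\int_\Gamma\langle f,\mathrm dM^-(M^-)^{-1}\rangle=\eta+\int_\Gamma\langle K,\mathrm dY\,Y^{-1}\rangle$.*

*(b) $(D-\frac12)F$ takes values in $\mathfrak b_+$.*

*(c) If the zero modes move along the Hamiltonian vector of $\eta$, and $\dot YY^{-1}-(D+\frac12)F\in{\rm Ad}_Y\mathfrak b_+$, then*

$$\dot M^-=\big((R-\tfrac12)f\big)M^--M^-\big((D-\tfrac12)F\big).$$

Outside a compact set $F=K\in\mathfrak n_+$. Thus $P_0F$ is a test function and $DF$ is defined.

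To prove the lemma, let $X$ be the Cauchy integral of $f'={\rm Ad}_U^{-1}f$. The function $P_0{\rm Ad}_n^{-1}X$ satisfies (14), with the same $c$ as $X$. So it equals a Cauchy integral plus a constant $\chi\in\mathfrak h$. In cases i and ii we have $\chi=0$, and all terms with $\lambda$ below are absent. Put

$$\Xi={\rm Ad}_n^{-1}(X-\chi),\qquad K=-{\rm Ad}_JP_+\Xi^+,\qquad \eta=\int_\Gamma\langle f,\mathrm dU\,U^{-1}\rangle-\langle\chi,\mathrm d\lambda\rangle .$$

Then $P_0\Xi$ is exactly the Cauchy integral of its jump, and $K\in{\rm Ad}_J\mathfrak n_+={\rm Ad}_Y\mathfrak n_+$.

Let $W=\mathrm dn\,n^{-1}$. We first show that

$$\int_\Gamma\big(\langle X^+,W^+\rangle-\langle X^-,W^-\rangle\big)=-\langle\chi,\mathrm d\lambda\rangle. \tag{22}$$

In case i, $\langle X,W\rangle=O(z^{-2})$. In case ii this function is periodic and vanishes at $\pm\infty$. In both cases Cauchy's theorem gives zero.

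In the elliptic cases choose a horizontal cycle $C$ with $\Gamma$ between $C-\tau$ and $C$. Differentiating $n(z+\tau)=e^\lambda n(z)e^{-\lambda}$ gives

$$W(z+\tau)={\rm Ad}_{e^\lambda}W(z)+\mathrm d\lambda-{\rm Ad}_{n(z+\tau)}\mathrm d\lambda .$$

Since $c$ is orthogonal to $\mathfrak n_-$, the left side of (22) equals

$$\int_C\langle X,\mathrm d\lambda-{\rm Ad}_n\mathrm d\lambda\rangle=\int_C\langle P_0X-P_0\Xi-\chi,\mathrm d\lambda\rangle .$$

The densities of $P_0X$ and $P_0\Xi$ have the same integral $c$, and $\int_C\rho(z-x)\,dz$ does not depend on $x\in\Gamma$. The first two terms therefore cancel, which proves (22).

From (15) and $Y=Jb$ we have

$$W^+-W^-={\rm Ad}_{n^+}(J^{-1}\mathrm dJ),\qquad J^{-1}\mathrm dJ=P_-{\rm Ad}_J^{-1}(\mathrm dY\,Y^{-1}). \tag{23}$$

Since $f'=X^+-X^-$, equations (22) and (23) give

$$\int_\Gamma\langle f',W^-\rangle+\langle\chi,\mathrm d\lambda\rangle=-\int_\Gamma\langle X^+,W^+-W^-\rangle=\int_\Gamma\langle K,\mathrm dY\,Y^{-1}\rangle .$$

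This is (a).

Next, ${\rm Ad}_{M^-}^{-1}f={\rm Ad}_J\Xi^+-\Xi^-$, and so

$$F={\rm Ad}_J(P_0+P_-)\Xi^+-\Xi^- .$$

Thus $P_+F=-P_+\Xi^-$, and $P_0F$ is the jump of $P_0\Xi$. By (21),

$$(D-\tfrac12)F=(P_0+P_+)\Xi^-,\qquad (D+\tfrac12)F={\rm Ad}_J(P_0+P_-)\Xi^+-P_-\Xi^- . \tag{24}$$

This proves (b).

Under the assumptions of (c), formulas (17) and (18) give

$$\dot U=\big((R-\tfrac12)f\big)U-U(X^--\chi),\qquad\dot\lambda=c,$$

while (23) and (24) give

$$J^{-1}\dot J=P_-\Xi^+-{\rm Ad}_J^{-1}P_-\Xi^- .$$

Comparing with the derivative of (15), we see that $\xi=n^{-1}\dot n-P_-\Xi$ satisfies $\xi^+={\rm Ad}_J^{-1}\xi^-$.

Moreover $\xi\in\mathfrak l$. This is immediate in cases i and ii. In the elliptic cases, $n^{-1}\dot n$ and $P_-\Xi$ acquire the same inhomogeneous term ${\rm Ad}^{-1}_{n(z+\tau)}c-c$ under $z\to z+\tau$, because $\dot\lambda=c$.

So ${\rm Ad}_n\xi$ is an element of $\mathfrak l$ with no jump, and it vanishes. Hence $\dot n=nP_-\Xi$, and

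$$\dot M^-=\big((R-\tfrac12)f\big)M^--M^-(\Xi^--P_-\Xi^-).$$

Together with (24) this is (c).

Now we prove (7). By (a),

$$\int\langle f,\mathrm dZ\,Z^{-1}\rangle=\eta+\int\langle F,\mathrm dY\,Y^{-1}\rangle .$$

On the line, $Y\in B_+$ and $F\in\mathfrak n_+$ outside a compact set, so there the density contains only the $\mathrm d\beta_k$. The Hamiltonian vector is therefore well defined, and $\dot\beta_k$ has compact support. By (12) and the bracket of $\phi$,

$$\dot Y=\big((D\pm\tfrac12)F\big)Y-Y\big((t\pm\tfrac12){\rm Ad}_Y^{-1}F\big)$$

for either sign. The image of $t+\frac12$ is $\mathfrak b_+$, so the upper sign shows that (c) applies. The lower sign then gives

$$\dot Z=\big((R-\tfrac12)f\big)Z-Z\big((t-\tfrac12){\rm Ad}_Y^{-1}F\big).$$

The operator $t-\frac12$ annihilates ${\rm Ad}_Y^{-1}K\in\mathfrak n_+$, so we may replace ${\rm Ad}_Y^{-1}F$ by ${\rm Ad}_Z^{-1}f$. The two terms with $\frac12$ cancel, and we obtain (9).

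**7.** We turn to the currents. The product $Z(\theta+a)Z(\theta)^{-1}$ of [4] cannot be used, because the contact terms of its factors add up. Instead we dress one local field on both sides.

Take $\Gamma=\mathbb R\cup(\mathbb R+a)$, and let $x\mapsto\bar x$ interchange $\theta+a$ and $\theta$. Denote by $\rho_0,\rho_{\pm a}$ the operators on the real line with kernels ${\rm V.P.}\,\rho(u)$ and $\rho(u\pm a)$. In place of $\phi$ take a boson $\varphi$ whose bracket is the kernel of $2\rho_0-\rho_a-\rho_{-a}$. Put

$$Y(\theta+a)=e^{\phi'(\theta)}\,y(\theta)\,e^{-\phi''(\theta)},\qquad Y(\theta)=Y(\theta+a)^{-1},$$

$$\phi'=\varphi+(\tfrac12\rho_0-\rho_a)\mu,\qquad \phi''=-\tfrac12\rho_0\mu . \tag{25}$$

By part 3, the problem (15) is defined for this $Y$ on both lines. With $M=Un$ as before, the current is

$$L(\theta)=M^-(\theta+a)\,Y(\theta+a)\,M^-(\theta)^{-1}. \tag{26}$$

We first compute the bracket of $Y$. Let $\hat F$ be a function on $\Gamma$ with $\hat F(\bar x)=-{\rm Ad}_{Y(x)}^{-1}\hat F(x)$, lying in $\mathfrak n_+$ outside a compact set. We claim that $\int_{\mathbb R+a}\langle\hat F,\mathrm dY\,Y^{-1}\rangle$ generates

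$$\dot Y(x)=(D\hat F)(x)\,Y(x)-Y(x)\,(D\hat F)(\bar x),\qquad x\in\Gamma . \tag{27}$$

It is enough to check this on $\mathbb R+a$. Put $g'(\theta)=P_0\hat F(\theta+a)$ and $g''(\theta)=P_0\hat F(\theta)$.

The part of the form containing $\mathrm dy$ produces the terms with $t$ in (27), by (12). By (13) it also gives $\dot\mu=-g'-g''$. Since $\rho_a^T=-\rho_{-a}$, the rest of the form is

$$\int\langle g',\mathrm d\varphi\rangle+\int\langle h,\mathrm d\mu\rangle,\qquad h=(\rho_{-a}-\tfrac12\rho_0)g'+\tfrac12\rho_0g'' .$$

The first term gives $\dot\varphi=(2\rho_0-\rho_a-\rho_{-a})g'$. The second conjugates $y$, which has the same effect on $Y$ as adding $h$ to $\dot\phi'$ and $\dot\phi''$. From (25),

$$\dot\phi'+h=\rho_0g'+\rho_ag'',\qquad \dot\phi''+h=\rho_0g''+\rho_{-a}g' .$$

These are the values of $\rho\hat F$ on the two lines, and (27) follows.

Now place a test function $f$ on $\mathbb R+a$, and extend it to $\Gamma$ by $f(\theta)=-{\rm Ad}_{L(\theta)}^{-1}f(\theta+a)$. Relation (8) says that $\omega=\int\langle f(\theta+a),\mathrm dL\,L^{-1}\rangle$ generates

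$$\dot L(\theta)=(Rf)(\theta+a)\,L-L\,(Rf)(\theta), \tag{28}$$

where $R$ acts on all of $\Gamma$. Take $\eta,K,F$ from the lemma, and put

$$K'(x)=-{\rm Ad}_{Y(x)}K(\bar x)\in\mathfrak n_+ .$$

By (a), $\omega=\eta+\int_{\mathbb R+a}\langle\hat F,\mathrm dY\,Y^{-1}\rangle$ with $\hat F=F+K'$. This function has the properties required in (27).

Add to (27) one half of the vanishing expression $\hat F(x)Y(x)+Y(x)\hat F(\bar x)$. On $\mathfrak n_+$ the operators $D+\frac12$ and $D-\frac12$ act as $0$ and $-1$, so

$$\dot Y(x)=\big[(D+\tfrac12)F\big](x)\,Y(x)-Y(x)\big[(D-\tfrac12)F-K'\big](\bar x).$$

By (b) the last bracket lies in $\mathfrak b_+$. Hence (c) applies on both lines. For $x=\theta+a$ we obtain

$$\dot L=\big[(R-\tfrac12)f\big](x)L-L\big[(R-\tfrac12)f\big](\bar x)+M^-(x)\big(F(x)Y(x)+Y(x)K'(\bar x)\big)M^-(\bar x)^{-1}.$$

Since $Y(x)K'(\bar x)=-K(x)Y(x)$, the last term is $f(x)L$. Since $Lf(\bar x)=-f(x)L$, it cancels the two terms with $\frac12$. This proves (28), and hence (8).

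It remains to prove faithfulness. Fix the zero modes and linearize at the point where all free fields vanish. There $Y=n=1$, and the variation $\xi$ of $Y$ can be any $\mathfrak g$-valued test function. Apart from the fixed factors $U$, the variations of $Z$ and $L$ are

$$(P_0+P_+)\xi+(R^0+\tfrac12)P_-\xi,\qquad (P_0+P_+)\xi+(2R^0-R^0_a-R^0_{-a})P_-\xi .$$

Here all operators act on the real line, and $R^0_{\pm a}$ have the smooth kernels $r^0(u\pm a)$.

Suppose that a covector $(v_1,\dots,v_l)$ annihilates these variations at distinct points $\theta_1,\dots,\theta_l$ of the line or circle. The first term forces $v_j\in\mathfrak n_+$. The kernel of the second term has a pole at $\theta_j$ with nonzero scalar residue, which forces $v_j=0$. So evaluation at these points is a submersion to $G^l$, and its image is Zariski dense. The theorem is proved.

The construction extends in three directions.

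First, the shift $a$ may be real, as in [4]. The field (26) and its variational derivatives are finite compositions of pointwise operations and Cauchy integrals of test functions. Such integrals are smooth up to the contour. So the limit from $a+i\varepsilon$ exists, and it satisfies (8) with the kernels $r(u+a+i0)$ and $r(u-a-i0)$.

Second, in case ii with inner $\sigma$, the real line may be replaced by the imaginary axis modulo $2\pi i$. The bosons are periodic, and $\beta_k,\gamma_k$ are twisted so that $y(z+2\pi i)=\sigma(y(z))$. The proof is unchanged. This gives the classical limit of $U_q(\hat{\mathfrak g})$ with its usual discrete modes.

Third, the two lines in part 7 may lie on different curves, carrying solutions $r$ and $\tilde r$ that are both of type iii or both of types i, ii. Give each line its own boson and zero modes as in part 6, let $\bar x=-x$, and take $Y(\theta)=e^{\phi(\theta)}y(\theta)e^{-\tilde\phi(-\theta)}$. Then (27) holds with no terms mixing the lines, and the same computation gives

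$$\{L_1,L_2\}=r(u)L_1L_2-L_1L_2\,r^*(u),\qquad r^*(u)=-\tilde r(-u).$$

For two Belavin matrices with different moduli this is the classical form of the $RLL$ relation of the vertex type elliptic algebra [21].

Two things are left open. For a general nonstandard solution, the zero modes are local Darboux coordinates on the varieties of part 5, and we have not given them in closed form. Also, all our results concern Poisson brackets, and we have not quantized (20) and (26).
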